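\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short construction of dimensionally exotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map $f:X\to Y$ of compacta is dimensionally exotic if
$\dim(Y\times f^{-1}(y))<\dim X$ for all $y\in Y$. Dranishnikov and Levin
proved that a compactum $X$ of finite dimension $n\geq 6$ with
$\dim(X\times X)<2n$ has such a map to a $4$-dimensional compactum.
We give a short proof of their theorem, in which the geometric part of the
original argument is replaced by the vanishing of one obstruction class.
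The same proof produces a target of any dimension $k$ with $3\leq k\leq n-2$.
In particular, it settles the case $n=5$.

\bigskip
\noindent
{\bf Math. Subj. Class.:} 55M10 (54F45, 55S35)
\end{abstract}

\section{Introduction}\label{intro}

In what follows a map is a continuous map, a {\em compactum} is a compact
metrizable space, and $\dim$ is the covering dimension. All spaces other than
CW-complexes are separable and metrizable.

For a map $f:X\to Y$ of compacta the Hurewicz theorem gives
$$\dim X\leq \dim Y+\sup_{y\in Y}\dim f^{-1}(y).$$
The dimension of a product can be less than the sum of the dimensions, and one
may ask whether the right-hand side can be replaced by
$\sup_y\dim(Y\times f^{-1}(y))$. Dranishnikov and Levin \cite{DL1} showed that
it cannot. As in \cite{DL2}, we call $f$ {\em dimensionally exotic} if
$$\dim(Y\times f^{-1}(y))<\dim X\quad\text{for every } y\in Y.$$
By \cite{DL1}, a finite dimensional compactum $X$ carrying such a map satisfies
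$\dim(X\times X)<2\dim X$. Compacta with this property are known as
{\em Boltyanskii compacta}, after the example in \cite{Bolt}.
The main result of \cite{DL2} is a converse in high dimensions.

\begin{theorem}{\rm (\cite{DL2})}\label{old}
If $X$ is a Boltyanskii compactum and $6\leq\dim X<\infty$, then there is a
dimensionally exotic map from $X$ to a compactum of dimension $4$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{old}.
The proof does not depend on the dimension of the target, so we present it in
the following form. Theorem \ref{old} is the case $k=4$.

\begin{theorem}\label{main}
Let $X$ be a Boltyanskii compactum of finite dimension $n$ and let
$3\leq k\leq n-2$. Then there is a dimensionally exotic map from $X$ to a
compactum of dimension $k$.
\end{theorem}

The case $k=3$ answers two questions left open in \cite{DL2}: Boltyanskii
compacta of dimension $5$ always have exotic maps, and the target in
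Theorem \ref{old} can be made $3$-dimensional. The range of $k$ cannot be
enlarged. It is proved in \cite{DL2} that if $n\geq 4$ and $X$ contains an
$(n-1)$-cube, then no map from $X$ to a compactum of dimension $\leq 2$ is
exotic. No map to a compactum of dimension $\geq n-1$ is exotic either, by the
Hurewicz theorem and because multiplication by a compactum of positive
dimension raises the dimension.

We derive Theorem \ref{main} from a statement about arbitrary compacta.

\begin{theorem}\label{injective}
Let $k\geq 3$ and let $A$ be a $\sigma$-compact subset of a compactum $X$.
Suppose that all compact subsets of $A$ have $\dim\leq k-1$ and
$\dim_\q\leq k-2$. Then there are a compactum $Y$ with $\dim Y\leq k$ and
$\dim_\q Y\leq k-1$ and a map $f:X\lo Y$ that is injective on $A$.
\end{theorem}

The general plan is that of \cite{DL2}. There a set $A$ as above, with $k=4$,
is split off by the Dranishnikov Decomposition Theorem, and $Y$ is built as an
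inverse limit of polyhedra. The approximations to $f$ are controlled closely on
$A$, and on the rest of $X$ only after projecting one step down. We keep all of
this. To lower the rational dimension we replace simplexes by telescopes. This
device goes back to Pontryagin \cite{Pon} and to the Edwards--Walsh resolutions
\cite{Wa,DrUsp}. It is normally applied, as in Levin's factorization theorem
\cite{Le}, when the whole domain has small cohomological dimension, so that maps
lift simplex by simplex. Here only $A$ has this property.

Two things differ from \cite{DL2}. First, we lift over larger pieces, called
blocks, and reduce the lifting to an extension problem on a $k$-dimensional
mapping cylinder. The only obstruction lies in the tensor product of a torsion
group and a divisible group, which is zero. This takes the place of the systems
of paths, their telescope neighborhoods and the simple points of \cite{DL2}.
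Second, we separate the points of $A$ by adding one interval coordinate at each
step, which removes all general position arguments. Our proofs use no lemma of
\cite{DL1} or \cite{DL2}.

Section \ref{cohomological} collects the standard results that we need.
Section \ref{auxiliary} contains the lifting argument and one step of the
construction. In Section \ref{proofs} we pass to the limit and prove
Theorems \ref{injective} and \ref{main}.

\section{Cohomological Dimension}\label{cohomological}

We use \v Cech cohomology, with integer coefficients unless others are shown.
For a compact pair, $H^*(Z,Z_0;G)=H^*_c(Z\setminus Z_0;G)$. A compactum $X$ has
$\dim_GX\leq m$ if $H^{m+1}(X,F;G)=0$ for all closed $F\subset X$. This property
passes to closed subsets. General references are \cite{Ku,DrArxiv}, and
\cite{En} for the covering dimension.

\begin{theorem}{\rm ({\bf Alexandroff}, see \cite{Ku})}\label{alexandroff}
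A finite dimensional compactum $X$ has $\dim X=\dim_\z X$.
\end{theorem}

For a compact pair $(Z,Z_0)$ with $\dim Z\leq m$ the universal coefficient
formula reads
\begin{equation}\label{uct}
H^m(Z,Z_0;G)=H^m(Z,Z_0)\otimes G.
\end{equation}
Thus $H^m(Z,Z_0)$ is a torsion group if $H^m(Z,Z_0;\q)=0$, and it is divisible
if $H^m(Z,Z_0;\z_p)=0$ for all primes $p$, where $\z_p=\z/p\z$. This gives the
following well-known case of the Bockstein Product Theorem.

\begin{proposition}\label{product}
Let $Y$ and $F$ be compacta with $\dim Y\leq k$, $\dim_\q Y\leq k-1$,
$\dim F\leq l$ and $\dim_{\z_p}F\leq l-1$ for all primes $p$. Then
$\dim(Y\times F)\leq k+l-1$.
\end{proposition}
{\bf Proof.} For open $U\subset Y$ and $V\subset F$ the K\"unneth formula gives
$H_c^{k+l}(U\times V)=H_c^k(U)\otimes H_c^l(V)$. This is zero, since the first
factor is torsion and the second is divisible. As $\dim(Y\times F)\leq k+l$,
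the Mayer--Vietoris sequence shows that $H_c^{k+l}$ vanishes on finite unions of
the sets $U\times V$. By passing to direct limits it vanishes on all open sets,
and Theorem \ref{alexandroff} applies. $\black$

\medskip
For a CW-complex $K$ we write $\edim X\leq K$ if every map from a closed subset
of $X$ to $K$ extends over $X$. This property also passes to closed subsets.

\begin{theorem}{\rm ({\bf Dranishnikov Extension Theorem} \cite{DrExt})}
\label{extension}
Let $X$ be a compactum and $K$ a connected CW-complex. If $\edim X\leq K$, then
$\dim_{H_j(K)}X\leq j$ for all $j\geq 1$. The converse holds if $X$ is finite
dimensional and $K$ is simply connected.
\end{theorem}

\begin{theorem}{\rm ({\bf Dranishnikov Decomposition Theorem} \cite{DrPacific})}
\label{decomposition}
If $K$ and $L$ are countable CW-complexes, then a compactum $X$ with
$\edim X\leq K*L$ is the union of subsets $A$ and $B$ with $\edim A\leq K$ and
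$\edim B\leq L$.
\end{theorem}

\begin{theorem}{\rm ({\bf Olszewski Completion Theorem} \cite{Ol})}
\label{completion}
If $L$ is a countable CW-complex, then a space $B$ with $\edim B\leq L$ embeds
in a complete space $B'$ with $\edim B'\leq L$.
\end{theorem}

These theorems are needed only for the next proposition. It is the
decomposition used for $k=3$ in \cite{DL1} and for $k=4$ in \cite{DL2}.

\begin{proposition}\label{splitting}
Let $X$ be an $n$-dimensional Boltyanskii compactum and let $3\leq k\leq n-2$.
There is a $\sigma$-compact set $A\subset X$ such that
\begin{itemize}
\item[\rm (i)] compact subsets of $A$ have $\dim\leq k-1$ and $\dim_\q\leq k-2$;
\item[\rm (ii)] compact subsets of $X\setminus A$ have $\dim\leq n-k$ and
$\dim_{\z_p}\leq n-k-1$ for all primes $p$.
\end{itemize}
\end{proposition}
{\bf Proof.} The dimension of $X$ over any field is at most $n-1$. Otherwise
the square of a nonzero $n$-dimensional class under the cross product would give
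$\dim(X\times X)\geq 2n$. Hence $\dim_{\q\oplus G}X\leq n-1$ for
$G=\bigoplus_p\z_p$. Using countable Moore spaces, put
$$K=S^{k-1}\vee M(\q,k-2),\qquad L=S^{n-k}\vee M(G,n-k-1).$$
Both complexes are connected, so $K*L\simeq\Sigma(K\wedge L)$ is simply
connected. Since $\q\otimes G=0$ and the homology of $K$ is torsion free, the
only nonzero reduced homology groups of $K*L$ are $H_{n-1}=\q\oplus G$ and
$H_n=\z$. By Theorem \ref{extension}, $\edim X\leq K*L$.

Take $X=A\cup B$ from Theorem \ref{decomposition} and $B'\supset B$ from
Theorem \ref{completion}. By the Lavrentiev theorem, some $G_\delta$-subset of
$X$ containing $B$ embeds in $B'$. Replace $A$ by the complement of this subset.
Now $A$ is $\sigma$-compact, its compact subsets have $\edim\leq K$, and the
compact subsets of $X\setminus A$ have $\edim\leq L$. Theorems \ref{extension}
and \ref{alexandroff} give (i) and (ii). $\black$

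\medskip
Finally, we recall the first theorem of obstruction theory. For a
$(k-2)$-connected CW-complex $E$, $k\geq 3$, let
$\iota_E\in H^{k-1}(E;H_{k-1}(E))$ be the class that corresponds to the identity
homomorphism of $H_{k-1}(E)$.

\begin{theorem}{\rm ({\bf Hopf--Whitney}, see \cite[Chapter 8]{Sp})}\label{hopf}
Let $E$ be as above and let $(Z,Z_0)$ be a compact pair with $\dim Z\leq k$.
A map $g:Z_0\lo E$ extends over $Z$ if and only if the class
$\delta g^*\iota_E\in H^k(Z,Z_0;H_{k-1}(E))$ is zero.
\end{theorem}

The theorem is often stated for polyhedral pairs, but the proof for compact
pairs is the same. Attach cells of dimension $>k$ to $E$ to obtain a complex
$K(H_{k-1}(E),k-1)$. The class $\delta g^*\iota_E$ is zero exactly when $g$
extends to a map from $Z$ to this complex. Since $\dim Z\leq k$, such an
extension can be pushed off the added cells without being changed on $Z_0$.

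\section{Auxiliary propositions and constructions}\label{auxiliary}

Fix $k\geq 3$ and put $I=[0,1]$. In this section simplicial complexes are finite
and have dimension $\leq k$, and $K^{(j)}$ is the $j$-skeleton of $K$.

Let $T$ be the infinite telescope of a sequence of PL-maps
$S^{k-1}\to S^{k-1}\to\cdots$ of degrees $1,2,3,\dots$, assembled from
simplicial mapping cylinders. Denote its first sphere by $\partial T$ and the
union of its first $m$ cylinders by $T^m$. Then $T$ is a $(k-2)$-connected
locally finite polyhedron of dimension $k$ with $H_{k-1}(T)=\q$, and
$T^m\simeq S^{k-1}$. The inclusions of $\partial T$ into $T$ and $T^m$ induce
isomorphisms of rational homology, so
\begin{equation}\label{telescope}
H^k(T,\partial T;\q)=H^k(T^m,\partial T;\q)=0.
\end{equation}

The {\em resolution} $\wh K$ of a simplicial complex $K$ is obtained from
$K^{(k-1)}$ by attaching, for each $k$-simplex $\Delta$, a copy $T_\Delta$ of $T$
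along a PL-homeomorphism $\partial T\to\partial\Delta$. Extend the identity of
$K^{(k-1)}$ to a map $\omega:\wh K\lo K$ with $\omega(T_\Delta)\subset\Delta$
for all $\Delta$. A map into $K^{(k-1)}$ will be regarded as a map to $K$ or to
$\wh K$, as needed. For a subcomplex $N\subset K$ we have $\wh N\subset\wh K$ and
\begin{equation}\label{vanishing}
H^k(\wh K,\wh N;\q)=0.
\end{equation}
Indeed, consider the triple $(\wh K,\wh N\cup K^{(k-1)},\wh N)$. The group
$H^k(\wh K,\wh N\cup K^{(k-1)};\q)$ vanishes by \eqref{telescope}, and the pair
$(\wh N\cup K^{(k-1)},\wh N)$ has relative dimension at most $k-1$.

\begin{proposition}\label{obstruction}
Let $C$ be a $(k-2)$-connected simplicial complex and $(Z,Z_0)$ a compact pair
with $\dim Z\leq k$ and $H^k(Z,Z_0;\q)=0$. A map $g:Z_0\lo\wh C$ extends over
$Z$ whenever $\omega g:Z_0\lo C$ does.
\end{proposition}
{\bf Proof.} The spaces $C^{(k-1)}$, $T_\Delta$ and $\partial\Delta$ are
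$(k-2)$-connected. By the van Kampen and Mayer--Vietoris theorems, $\wh C$ is
$(k-2)$-connected and $H_{k-1}(\wh C)$ is generated by the images of
$H_{k-1}(C^{(k-1)})$ and of the groups $H_{k-1}(T_\Delta)=\q$. Let $V$ be the sum
of the latter images. It is divisible, contains the classes of the cycles
$\partial\Delta$, and is killed by $\omega_*$. Since $H_{k-1}(C)$ is the quotient
of $H_{k-1}(C^{(k-1)})$ by the cycles $\partial\Delta$, the sequence
$$0\lo V\lo H_{k-1}(\wh C)\stackrel{\omega_*}{\lo}H_{k-1}(C)\lo 0$$
is exact. Tensor it with the torsion group $H^k(Z,Z_0)$. As
$H^k(Z,Z_0)\otimes V=0$, formula \eqref{uct} shows that $\omega_*$ induces an
isomorphism
$$H^k(Z,Z_0;H_{k-1}(\wh C))\lo H^k(Z,Z_0;H_{k-1}(C)).$$
By naturality it sends $\delta g^*\iota_{\wh C}$ to $\delta(\omega g)^*\iota_C$,
which is zero because $\omega g$ extends. So $g$ extends by
Theorem \ref{hopf}. $\black$

\medskip
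By a {\em block} we mean a $(k-2)$-connected compact polyhedron $C$ together
with a subpolyhedron $\partial C$ such that
$$\dim C\leq k,\qquad \dim\partial C\leq k-1,\qquad H^k(C,\partial C;\q)=0.$$
Only two kinds of blocks will occur: the finite telescopes $(T^m,\partial T)$,
and the prisms $(\tau\times I,\ \tau\times\{0\}\cup\partial\tau\times I)$ over
$(k-1)$-simplexes $\tau$.

For the rest of the section $X$ is a compactum, of any dimension, and
$A\subset X$ is a closed set with $\dim A\leq k-1$ and $\dim_\q A\leq k-2$.

\begin{proposition}\label{lifting}
Let $(C,\partial C)$ be a triangulated block and $\phi:X\lo C$ a map with
$\phi(A)\subset C^{(k-1)}$. Then there is a map $\psi:X\lo\wh C$ that agrees
with $\phi$ on $A\cup\phi^{-1}(\partial C)$.
\end{proposition}
{\bf Proof.} Put $X_0=\phi^{-1}(\partial C)$ and $A_0=A\cap X_0$. Let $Z$ be the
mapping cylinder of $\phi|_A$, obtained from $C$ and $A\times I$ by identifying
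$(a,0)$ with $\phi(a)$, and let $\rho:Z\lo C$ be its natural retraction. Then $Z$
is a compactum with $\dim Z\leq k$. Consider the closed set
$$Z_0=\partial C\cup(A_0\times I)\cup(A\times\{1\})\subset Z.$$
The space $Z\setminus Z_0$ consists of the open part
$(A\setminus A_0)\times(0,1)$ and the closed part $C\setminus\partial C$. This
gives an exact sequence
$$H^{k-1}(A,A_0;\q)\lo H^k(Z,Z_0;\q)\lo H^k(C,\partial C;\q)$$
whose outer terms are zero. Hence $H^k(Z,Z_0;\q)=0$.

Since $\rho(Z_0)\subset C^{(k-1)}$, we may regard $\rho|_{Z_0}$ as a map to
$\wh C$. Its composition with $\omega$ is extended by $\rho$, so by
Proposition \ref{obstruction} it has an extension $g:Z\lo\wh C$. The formulas
$$(x,t)\mapsto g(x,t)\ \text{ for } x\in A,\qquad
(x,t)\mapsto\phi(x)\ \text{ for } x\in X_0$$
agree for $x\in A_0$ and define a homotopy $(A\cup X_0)\times I\lo\wh C$.
At $t=0$ it is the restriction of $g\phi:X\lo\wh C$, and at $t=1$ it is
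$\phi|_{A\cup X_0}$. By the Borsuk homotopy extension theorem the latter map
extends to a map $\psi:X\lo\wh C$. $\black$

\medskip
A {\em block complex} is a compact polyhedron $P$ presented as the union of a
subpolyhedron $P^0$ of dimension $\leq k-1$ and finitely many blocks $C$, so that
$C\cap P^0=\partial C$ and distinct blocks meet only inside $P^0$. We consider
only those triangulations of $P$ in which $P^0$ and the blocks are subcomplexes.

\begin{proposition}\label{step}
Let $K$ be a triangulation of a block complex $P$, and let $\phi:X\lo P$ and
$h:X\lo I$ be maps. Then there are a block complex $P'\subset\wh K\times I$ and a
map $\phi':X\lo P'$ with the following properties, where $\pi:P'\lo P$ and
$t:P'\lo I$ are given by $\pi(z,s)=\omega(z)$ and $t(z,s)=s$.
\begin{itemize}
\item[\rm (i)] $\pi$ maps each block of $P'$ into a simplex of $K$.
\item[\rm (ii)] For $x\in X$, the points $\pi\phi'(x)$ and $\phi(x)$ coincide or
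lie in one block of $P$.
\item[\rm (iii)] For $x\in A$, the points $\pi\phi'(x)$ and $\phi(x)$ lie in one
simplex of $K$, and $t\phi'(x)=h(x)$.
\end{itemize}
\end{proposition}
{\bf Proof.} We first push $A$ into $K^{(k-1)}$. Let $\Delta$ be a $k$-simplex.
Since $\dim A\leq k-1$, the map $\phi:\phi^{-1}(\partial\Delta)\lo\partial\Delta$
extends over $A\cap\phi^{-1}(\Delta)$ with values in $\partial\Delta$, and then
over $\phi^{-1}(\Delta)$ with values in $\Delta$. Doing this for all $\Delta$ we
get a map $\phi_0:X\lo K$ such that $\phi_0(A)\subset K^{(k-1)}$,
$\phi_0=\phi$ on $\phi^{-1}(K^{(k-1)})$, and
$\phi_0(\phi^{-1}(\Delta))\subset\Delta$ for all $\Delta$.

For each block $C$ apply Proposition \ref{lifting} to the map
$\phi_0:\phi_0^{-1}(C)\lo C$ and the set $A\cap\phi_0^{-1}(C)$. The resulting
maps fit together with $\phi_0|_{\phi_0^{-1}(P^0)}$ into a map $\psi:X\lo\wh K$.
It equals $\phi_0$ on $A$, equals $\phi$ on $\phi^{-1}(P^0)$, and sends
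$\phi^{-1}(C)$ into $\wh C$ for each block $C$. By compactness there is $m\geq 1$
such that $\psi(X)$ lies in $R=K^{(k-1)}\cup\bigcup_\Delta T^m_\Delta$. Put
$$P'=(R\times\{0\})\cup(K^{(k-1)}\times I),\qquad
(P')^0=(K^{(k-1)}\times\{0\})\cup(K^{(k-2)}\times I).$$
This is a block complex whose blocks are the telescopes $T^m_\Delta\times\{0\}$
and the prisms $\tau\times I$ over the $(k-1)$-simplexes of $K$. So (i) holds.

Retracting each $T^m_\Delta\times I$ onto
$T^m_\Delta\times\{0\}\cup\partial\Delta\times I$, we obtain a retraction
$r:R\times I\lo P'$. Define
$$\phi'(x)=r(\psi(x),h(x)).$$
For $x\in A$ we have $\phi'(x)=(\phi_0(x),h(x))$, which gives (iii).
If $\phi(x)\in P^0$, then $\phi'(x)=(\phi(x),h(x))$. If $\phi(x)$ lies in a block
$C$, then $\phi'(x)\in\wh C\times I$ and so $\pi\phi'(x)\in C$.
This proves (ii). $\black$

\section{Proofs of Theorems \ref{injective} and \ref{main}}\label{proofs}

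{\bf Proof of Theorem \ref{injective}.}
Write $A$ as the union of compacta $A_1\subset A_2\subset\cdots$. Choose a
countable family of maps $X\lo I$ that separates points, and list it as
$h_1,h_2,\dots$ so that each member occurs infinitely often.

Let $P_1$ be a point, regarded as a block complex without blocks, and let
$\phi_1:X\lo P_1$ be the constant map. Suppose that a block complex $P_i$, a
metric on it and a map $\phi_i:X\lo P_i$ are given. Take a triangulation $K_i$ of
$P_i$ with simplexes of diameter $\leq 2^{-i}$, and apply Proposition \ref{step}
to $K_i$, $\phi_i$, $h_i$ and $A_i$. This gives a block complex
$P_{i+1}\subset\wh K_i\times I$ and maps
$$\phi_{i+1}:X\lo P_{i+1},\qquad \pi^{i+1}_i:P_{i+1}\lo P_i,\qquad
t_i:P_{i+1}\lo I.$$
Choose a metric on $P_{i+1}$ for which $\pi^{i+1}_i$ and $t_i$ do not increase
distances; it suffices to add to any metric the pullbacks of the metrics of $P_i$
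and $I$.

Let $Y$ be the inverse limit of the $P_i$, with bonding maps
$\pi^j_i:P_j\lo P_i$ and projections $\pi_i:Y\lo P_i$. It is a compactum with
$\dim Y\leq k$.

\medskip
\noindent{\em The map $f$.} By (i) and (ii) of Proposition \ref{step}, for $j>i$
the points $\pi^{j+1}_{j-1}\phi_{j+1}(x)$ and $\pi^j_{j-1}\phi_j(x)$ lie in one
simplex of $K_{j-1}$. Hence
$$\dist(\pi^{j+1}_i\phi_{j+1}(x),\pi^j_i\phi_j(x))\leq 2^{1-j}
\quad\text{for all } x\in X.$$
So the uniform limits $f_i=\lim_j\pi^j_i\phi_j:X\lo P_i$ exist. They satisfy
$\pi^{i+1}_if_{i+1}=f_i$ and define a map $f:X\lo Y$.

\medskip
\noindent{\em Injectivity on $A$.} If $x\in A_i$, then by (iii)
$$\dist(\pi^{j+1}_j\phi_{j+1}(x),\phi_j(x))\leq 2^{-j}
\quad\text{for all } j\geq i.$$
Summing over $j\geq i+1$ gives $\dist(f_{i+1}(x),\phi_{i+1}(x))\leq 2^{-i}$.
Since $t_i\phi_{i+1}(x)=h_i(x)$, we get
$$|t_if_{i+1}(x)-h_i(x)|\leq 2^{-i}.$$
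If now $x,x'\in A$ and $f(x)=f(x')$, then $|h_i(x)-h_i(x')|\leq 2^{1-i}$ for all
large $i$. By the choice of the maps $h_i$ this forces $x=x'$.

\medskip
\noindent{\em The rational dimension of $Y$.} Let $F\subset Y$ be closed and let
$\alpha\in H^k(Y,F;\q)$. By the continuity of \v Cech cohomology there are $i$
and a closed neighborhood $U$ of $\pi_i(F)$ such that $\alpha$ is induced from
$H^k(P_i,U;\q)$. For $j\geq i$ let $N$ be the union of the simplexes of $K_j$ that
meet $\pi_j(F)$. These have diameter $\leq 2^{-j}$, so $\pi^j_i(N)\subset U$ if $j$
is large. The map $Y\lo P_{j+1}\subset\wh K_j\times I\lo\wh K_j$ followed by
$\omega$ is $\pi_j$, and it sends $F$ into $\wh N$ by the definition of $N$.
Thus $\pi_i$ factors as
$$(Y,F)\lo(\wh K_j,\wh N)\lo(P_i,U),$$
and $\alpha=0$ by \eqref{vanishing}. Therefore $\dim_\q Y\leq k-1$. $\black$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
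Take $A\subset X$ from Proposition \ref{splitting} and $f:X\lo Y$ from
Theorem \ref{injective}. A fiber $F$ of $f$ meets $A$ in at most one point.
Hence $F$ is the union of at most one point and countably many compacta
$F_j\subset X\setminus A$. By Propositions \ref{splitting} and \ref{product},
$$\dim F_j\leq n-k\quad\text{and}\quad\dim(Y\times F_j)\leq n-1.$$
Since also $\dim Y\leq k<n$, the countable sum theorem gives $\dim F\leq n-k$ and
$\dim(Y\times F)\leq n-1$. The second inequality says that $f$ is dimensionally
exotic. The first, together with the Hurewicz theorem, gives $\dim Y\geq k$, and
so $\dim Y=k$. $\black$

\end{document}
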